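\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{\underline{x}}
\newcommand{\ys}{\underline{y}}
\newcommand{\zs}{\underline{z}}
\newcommand{\us}{\underline{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Step}{Step}

\title{Palindromic Prefixes and the Whole Spectrum\\ of Fischler's Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
The exponent $\beta_0(\xi)$ measures the gaps between exceptionally precise simultaneous rational approximants to $\xi$ and $\xi^2$. Fischler proved that in the interval $(1,2)$ it takes the same values as a quantity attached to the palindromic prefixes of infinite words, and left open the range $[2,+\infty)$. We extend his theorem to the whole range, and prove that for every real $\beta\ge2$ the numbers with $\beta_0(\xi)=\beta$ form a set of Hausdorff dimension $(2\beta-3)/(4\beta-2)$. We also answer his question on the classical uniform exponent $\beta_1$: it equals $\beta_0$ whenever $\beta_0<9/5$, and the constant $9/5$ is optimal.

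\section{Introduction}

Let $\xi$ be a real number which is neither rational nor quadratic. For $\xs=(x_0,x_1,x_2)\in\Z^3$, put
$$L(\xs)=L_\xi(\xs)=\max(|x_0\xi-x_1|,|x_0\xi^2-x_2|).$$
Following Fischler \cite{F}, for $0<\eps\le1$ we write $\beta_\eps(\xi)$ for the infimum (possibly $+\infty$) of those $\beta>0$ for which the system
\begin{equation}\label{def}
1\le|x_0|\le B,\qquad L(\xs)\le\min(B^{-1/\beta},|x_0|^{\eps-1})
\end{equation}
is solvable for every large $B$. We set $\beta_0(\xi)=\sup_{\eps>0}\beta_\eps(\xi)$. The number $\beta_1(\xi)\le\beta_0(\xi)$ is the inverse of the classical uniform exponent $\hat\lambda_2(\xi)$.

For an infinite word $w$ with palindromic prefixes $\pi_1,\pi_2,\dots$ in order of length, put $\delta(w)=\limsup|\pi_{i+1}|/|\pi_i|$, with $\delta(w)=+\infty$ if there are finitely many. Let $S$ be the set of values of $\delta$ in $(1,2)$. When the letters of $w$ are positive integers, let $\xi_w=[0,w_1,w_2,\dots]$. The following facts are known, where $\gamma=(1+\sqrt5)/2$:
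\begin{itemize}
\item $\beta_0(\xi)\ge\beta_1(\xi)\ge\gamma$ for all $\xi$, by Davenport and Schmidt \cite{DS}, with equality for the Fibonacci continued fraction, by Roy \cite{Roy};
\item $\beta_0(\xi_w)=\beta_1(\xi_w)=\delta(w)$ for characteristic Sturmian words, by Bugeaud and Laurent \cite{BL}; the common value is $2$ when the slope has unbounded partial quotients;
\item the set of values of $\beta_0$ in $(1,2)$ is $S$, which is the main theorem of \cite{F};
\item $\beta_1(\xi)=\beta_0(\xi)$ as soon as $\beta_0(\xi)<\sqrt3$, by Po\"els \cite{P}.
\end{itemize}

Finding the values of $\beta_0$ beyond $2$ is posed as an open problem in \cite[\S6]{F}. We solve it, and thereby remove the restriction to $(1,2)$ from Fischler's theorem.

\begin{Th}\label{th1}
We have
$$\{\beta_0(\xi)\,;\ \xi\mbox{ irrational, non-quadratic}\}=\{\delta(w)\,;\ w\mbox{ infinite word}\}\setminus\{1\}=S\cup[2,+\infty].$$
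\end{Th}

This is a consequence of a formula for the Hausdorff dimension of the level sets.

\begin{Th}\label{th2}
For every real number $\beta\ge2$,
$$\dim\{\xi\,;\ \beta_0(\xi)=\beta\}=\dim\{\xi\,;\ \beta_0(\xi)\le\beta\}=\frac{2\beta-3}{4\beta-2}.$$
On the other hand, $\dim\{\xi\,;\ \beta_0(\xi)<2\}=0$.
\end{Th}

So the dimension jumps from $0$ to $1/6$ at $\beta=2$. The numbers we construct to reach it have palindromic prefixes with a huge central partial quotient. On a finite alphabet the formula is different, and there is no jump.

\begin{Th}\label{th3}
Let $\cA$ be a finite set of at least two positive integers, $C_\cA$ the set of all $\xi_w$ with $w$ written on $\cA$, and $d=\dim C_\cA$. For every real $\beta>2$,
$$\dim\{\xi\in C_\cA\,;\ \beta_0(\xi)=\beta\}=d\,\frac{\beta-2}{2\beta-2},$$
and some word $w$ on $\cA$ satisfies $\beta_0(\xi_w)=\delta(w)=\beta$.
\end{Th}

Fischler also asked whether $\beta_1(\xi)<\beta_0(\xi)<2$ can occur, and whether $\beta_1(\xi_w)=\delta(w)$ when $1<\delta(w)<2$ (see \cite[\S5.2 and \S6]{F}). The theorem of Po\"els is a partial answer. We settle both questions, and replace $\sqrt3$ with the optimal constant.

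\begin{Th}\label{th4}
\begin{itemize}
\item[$(a)$] If $\beta_0(\xi)<9/5$, then $\beta_1(\xi)=\beta_0(\xi)$.
\item[$(b)$] There is a word $w$, on a finite set of positive integers, such that
$$\beta_0(\xi_w)=\delta(w)=\frac95\qquad\mbox{and}\qquad\beta_1(\xi_w)=\frac{5\gamma+15}{3\gamma+8}=1.796\ldots$$
\end{itemize}
\end{Th}

The plan of the proof of Theorem \ref{th2} (cover along a sequence of approximations, optimize over their sizes, then build a Cantor set) is the one Bugeaud and Liao \cite{BLiao} used for expansions in an integer base. The new ingredient is a count of the approximants that can follow a given one. Theorem \ref{th4}$(a)$ rests on a gcd estimate, proved with an auxiliary polynomial that vanishes on an iterated preimage. This idea is due to Matsuzawa \cite{M}. His theorem concerns generic orbits of a single map, under a finiteness hypothesis, and does not apply here.

\bigskip

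We keep the conventions of \cite{F}. The maximum norm of an underlined letter is the corresponding capital, so that $X=\|\xs\|$. We write $a\asymp b$ when $a\ll b\ll a$. The mirror image of a finite word $v$ is $\widetilde v$.

\bigskip

Section \ref{sec2} gathers classical tools. We prove the upper bounds on dimensions in Section \ref{sec3}. The matching constructions, and the proofs of Theorems \ref{th1} to \ref{th3}, are in Section \ref{sec4}. Section \ref{sec5}, which is independent of these two, contains the proof of Theorem \ref{th4}. We end with some questions in Section \ref{sec6}.

\section{Approximants and Continued Fractions}\label{sec2}

In this section we fix notation and recall standard estimates. Implied constants may depend on an upper bound $K\ge1$ for $|\xi|$, and on $\cA$.

\subsection{Approximants as Symmetric Matrices}

We identify $\xs$ with the matrix $\left[\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\right]$. Then $\xs=x_0\,\Xi\,{}^t\Xi+R$, where $\Xi={}^t(1,\xi)$ and $\|R\|=L(\xs)$. As in \cite{DS}, this gives
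\begin{equation}\label{classical}
\begin{gathered}
|\det\xs|\ll XL(\xs),\qquad\|\xs\wedge\ys\|\ll XL(\ys)+YL(\xs),\\
|\det(\xs,\ys,\zs)|\ll XL(\ys)L(\zs)+YL(\xs)L(\zs)+ZL(\xs)L(\ys).
\end{gathered}
\end{equation}
For row vectors $\ell=(-p,q)$ and $\ell'=(-p',q')$ it also gives
\begin{equation}\label{rows}
\ell\,\xs\,{}^t\ell'=x_0(q\xi-p)(q'\xi-p')+O(\|\ell\|\,\|\ell'\|\,L(\xs)).
\end{equation}
We call $\xs$ \emph{degenerate} if $\det\xs=0$. A primitive degenerate point with $x_0>0$ and $L(\xs)\le1$ is of the form $(q^2,pq,p^2)$ with $p,q$ coprime, and $L(\xs)\asymp q|q\xi-p|$.

A \emph{minimal point} minimizes $L$ among the points with $1\le x_0\le B$, for some $B$; it is primitive. If $\beta_1(\xi)<2$, only finitely many minimal points are degenerate (see \cite[Lemma 2]{DS} and \cite[\S3.1]{F}).

Finally, if $|x_{i,0}|\to\infty$ and $L(\xs_i)\to0$, the definition shows that
\begin{equation}\label{crit}
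\beta_1(\xi)\le\limsup_{i\to\infty}\frac{\log X_{i+1}}{-\log L(\xs_i)}.
\end{equation}
The same bound holds for $\beta_0(\xi)$ if in addition $L(\xs_i)\le X_i^{-1+o(1)}$.

\subsection{Continuants and Cylinders}\label{sec22}

For a finite word $v$ on the positive integers, let $\Phi(v)$ be the product of the matrices $\left[\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right]$ over its letters $a$, and let $q(v)$ be the upper left entry. Then
$$q(v)q(v')\le q(vv')\le2q(v)q(v'),\qquad q(\widetilde v)=q(v).$$
The cylinder $[v]$ of numbers whose expansion begins with $v$ is an interval of length $\asymp q(v)^{-2}$. If $\pi$ is a palindromic prefix of $w$, then $\Phi(\pi)$ is symmetric and $L_{\xi_w}(\Phi(\pi))\asymp q(\pi)^{-1}$. This observation is the basis of Roy's method \cite{Roy}.

The set $C_\cA$ has dimension $d>0$, and carries a shift-invariant ergodic probability measure $\nu$ with $\nu([v])\asymp q(v)^{-2d}$ for words $v$ on $\cA$ (see \cite[Chapter 5]{Fal}). For $R\ge1$, let $\cV(R)$ be the set of words $v$ on $\cA$ with $q(v)\ge R$ and with no proper prefix having this property. They satisfy $q(v)\asymp R$, and their cylinders cover $C_\cA$ and have disjoint interiors. Comparing measures, we see that for $R'\le R$ each word of $\cV(R')$ is a prefix of $\asymp(R/R')^{2d}$ words of $\cV(R)$. In particular an interval of length $O(R'^{-2})$ meets $O((R/R')^{2d})$ cylinders $[v]$ with $v\in\cV(R)$.

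\section{Counting Exceptionally Precise Approximants}\label{sec3}

We attach to $\xi$ a chain of approximants, bound the number of ways in which it can be continued (\S\ref{sec32}), and find the largest rate at which these choices can accumulate (\S\ref{sec33}).

\subsection{Two Counting Estimates}

\begin{Lem}\label{count}
\begin{itemize}
\item[$(i)$] Let $Y,D\ge1$ and $\eps>0$. There are $O_\eps((YD)^{1+\eps})$ points $\ys\in\Z^3$ such that $|\det\ys|\le D$, $|y_0|,|y_1|\le Y$, and either $y_0\ne0$ or $|y_2|\le Y$.
\item[$(ii)$] Let $\xi_0\in[-2K,2K]$ and $Y,\ell>0$. There are $O((Y\ell)^2)$ non-degenerate points of norm at most $Y$ with $L_{\xi_0}(\ys)\le\ell$.
\end{itemize}
\end{Lem}

\begin{proof}
$(i)$ If $y_0y_2\neq0$, choose $y_1$ and $\det\ys$, then apply the divisor bound to $y_0y_2$. Otherwise $|y_1|\le\sqrt D$, one of $y_0,y_2$ is zero, and the other is at most $Y$ in absolute value.

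$(ii)$ The two rows of $\ys$ are independent lattice points of the parallelogram $|m|\le Y$, $|m\xi_0-n|\le(1+2K)\ell$. If a symmetric convex set contains two independent lattice points, Pick's formula bounds its number of lattice points by a constant times its area.
\end{proof}

\subsection{Chains of Approximants}\label{sec32}

Fix $K$, $\beta\ge2$ and $\eta>0$, and let $\eps>0$ be small. Assume $|\xi|\le K$ and $\beta_0(\xi)<\beta/(1+\eta)$. Then $\xi$ has a \emph{chain}: a sequence of minimal points $\xs_i$, with increasing first coordinates, such that
$$L(\xs_i)\le x_{i,0}^{\eps-1},\qquad x_{i+1,0}\le L(\xs_i)^{-\beta},\qquad L(\xs_{i+1})\le L(\xs_i)^{1+\eta}.$$
Indeed, $\xs_{i+1}$ is obtained from \eqref{def} with $B=L(\xs_i)^{-\beta}$ and exponent $\beta/(1+\eta)$; a solution can always be replaced with a minimal point.

We take $x_{1,0}$ large in terms of $K,\beta,\eta,\eps$. In the rest of this section, implied constants may depend on $K,\beta,\eta,\cA$, but \emph{not on} $\eps$. If $\xi\in C_\cA$ then $\xi$ is badly approximable, so that the chain has no degenerate point. If $\beta_0(\xi)<2$, the same holds after removing some initial terms.

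Put $a_i=\lfloor\log x_{i,0}\rfloor$ and $b_i=\lfloor-\log L(\xs_i)\rfloor$. By the definition of a chain and \eqref{classical},
\begin{equation}\label{ab}
a_i\le(1+O(\eps))b_i,\qquad\mbox{and}\quad b_i\le(1+O(\eps))a_i\ \mbox{ if $\xs_i$ is non-degenerate.}
\end{equation}
The step from $\xs_i$ to $\xs=\xs_{i+1}$ is called
\begin{itemize}
\item \emph{tangent} if $\xs_i=(q^2,pq,p^2)$ is degenerate and $p^2x_0-2pqx_1+q^2x_2=0$;
\item \emph{short} if it is not tangent, $\xs_{i+1}$ is non-degenerate and $a_{i+1}<a_i+b_i$;
\item \emph{long} otherwise.
\end{itemize}
Its \emph{cost} is $c_i=a_{i+1}-a_i$ if it is tangent, and $c_i=\max(0,a_{i+1}-a_i-b_i)$ otherwise.

\begin{Prop}\label{step}
\begin{itemize}
\item[$(i)$] In a tangent step, $\xs_{i+1}$ is non-degenerate and $a_{i+1}\le a_i+b_i+O(\eps b_i)$. In a long step, $a_{i+1}\ge a_i+b_i-O(\eps b_i)$.
\item[$(ii)$] Given $\xs_i$, $b_i$, $a_{i+1}$ and the type of the step, there are at most $\exp(c_i+O(\eps b_i))$ possibilities for $\xs_{i+1}$ as $\xi$ varies.
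\item[$(iii)$] If $\xi$ is restricted to $C_\cA$, there are at most $\exp(dc_i+O(\eps b_i))$ possibilities.
\end{itemize}
\end{Prop}

\begin{proof}
Write $\us=\xs_i$ and $\xs=\xs_{i+1}$, and let $A\lesssim B$ mean $A\le e^{O(\eps b_i)}B$. The quantities $UL(\us)$, $XL(\xs)$, $|\det\us|$, $|\det\xs|$ and $X^\eps$ are all $\lesssim1$. Put
$$W=XL(\us)/U\asymp e^{a_{i+1}-a_i-b_i}.$$
To prove $(i)$ and $(ii)$ we distinguish three cases.

\smallskip
\emph{First case: $\xs=(q'^2,p'q',p'^2)$ is degenerate.} The fraction $p'/q'$ lies within $O(L(\us)/U)$ of $u_1/u_0$, and distinct fractions of this size are $\gg1/X$ apart. This leaves $O(1+W)$ possibilities. It remains to see that the step is not tangent and that $W\gtrsim1$.

If $\us=(q^2,pq,p^2)$, then $p^2x_0-2pqx_1+q^2x_2=(pq'-p'q)^2\neq0$, and $1/X\le1/(qq')\ll L(\us)/U$. If $\us$ is non-degenerate, one of its rows $(m,n)$ is not proportional to $(q',p')$, so
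$$1\le|mp'-nq'|\ll UL(\xs)/q'+q'L(\us).$$
The first term on the right is $O(U^{\eps-1/2})$. Hence $X\gg L(\us)^{-2}\gtrsim U/L(\us)$.

\smallskip
\emph{Second case: $\us=(q^2,pq,p^2)$ and $\xs$ is non-degenerate.} Choose $p^*,q^*$ with $pq^*-p^*q=1$ and $0<q^*\le q$. Then $|q\xi-p|\asymp L(\us)/q$ and $|q^*\xi-p^*|\asymp1/q$. Let $g$ be the matrix with rows $(-p,q)$ and $(-p^*,q^*)$, and put $\ys=g\,\xs\,{}^tg$. This point determines $\xs$ and has the same determinant. Since $q^2L(\xs)\le UL(\us)\lesssim1$, Equation \eqref{rows} gives
$$|y_0|,|y_1|\lesssim1+W,\qquad|y_2|\lesssim X/U,\qquad W\lesssim1+|y_1|.$$
If the step is not tangent then $y_0\ne0$, and Lemma \ref{count}$(i)$ leaves $\lesssim1+W$ possibilities. If it is tangent then $y_1^2=|\det\xs|\lesssim1$, so $W\lesssim1$, and the same lemma leaves $\lesssim X/U$ possibilities.

\smallskip
\emph{Third case: both points are non-degenerate.} Here $L(\us)\gg1/U$, so $W\gg X/U^2$. Let $g$ have rows $(-u_1,u_0)$ and $(-u_2,u_1)$. Then $\ys=g\,\xs\,{}^tg$ is Roy's bracket $[\us,\us,\xs]$ (see \cite{Roy2}). It determines $\xs$, and $0<|\det\ys|\lesssim1$. Both $g\,\Xi$ and $(-\xi,1)g$ have norm $O(L(\us))$. From $\xs=x_0\Xi\,{}^t\Xi+R$ we deduce
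$$Y\ll XL(\us)^2+U^2L(\xs)\lesssim\frac X{U^2}+\frac{U^2}X,\qquad
L(\ys)\ll XL(\us)^2+UL(\us)L(\xs)\lesssim\frac X{U^2}.$$
If $X\ge U^2$, Lemma \ref{count}$(i)$ leaves $\lesssim X/U^2$ possibilities. If $X<U^2$, let $\xi_0=u_1/u_0$, which depends only on $\us$. We have $|\xi-\xi_0|\lesssim U^{-2}$, hence $L_{\xi_0}(\ys)\lesssim X/U^2+1/X\ll X/U^2$. Lemma \ref{count}$(ii)$ then leaves $\lesssim1$ possibilities.

\smallskip
For $(iii)$, only long steps with $a_{i+1}\ge a_i+b_i$ need an argument. The number $\xi$ lies within $e^{-a_i-b_i}$ of $u_1/u_0$, hence in one of $O(e^{dc_i})$ cylinders $[v]$ with $v\in\cV(e^{a_{i+1}/2})$. Given $v$, let the rows of $g$ be the vectors $(-p,q)$ attached to the last two convergents of $v$. By \eqref{rows} we have $\|g\,\xs\,{}^tg\|\ll X/q(v)^2+q(v)^2L(\xs)\lesssim1$. So each cylinder accounts for $\lesssim1$ points.
\end{proof}

\subsection{Upper Bounds for the Dimension}\label{sec33}

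Let $E_i=c_1+\dots+c_{i-1}$ be the total cost of reaching $\xs_i$.

\begin{Lem}\label{opt}
For any chain, the number $s=\liminf E_i/(a_i+b_i)$ satisfies
$$s\le\frac{2\beta-3}{4\beta-2}+O(\eps).$$
If the chain has no degenerate point, then $s\le\frac{\beta-2}{2\beta-2}+O(\eps)$.
\end{Lem}

\begin{proof}
We may assume $s>0$. Degenerate points are reached only by long steps. So there are infinitely many long steps, since otherwise all steps would eventually be short, of cost zero. Let $I$ be the set of indices at which a long step ends.

The numbers $D_i=a_i-E_i$ are positive and non-decreasing. Put $z_i=D_i/a_i=1-E_i/a_i$ and $z=\liminf_{i\in I}z_i$. By \eqref{ab},
\begin{equation}\label{z1}
z<1\qquad\mbox{and}\qquad2s\le1-z+O(\eps).
\end{equation}
Let $i<j$ be consecutive elements of $I$, and $k=j-1$. Proposition \ref{step}$(i)$ gives $D_j\ge D_k+b_k-O(\eps b_k)$, while $a_j\le\beta(b_k+1)$. Thus
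\begin{equation}\label{z2}
\beta z_j\ge1+D_k/b_k-O(\eps).
\end{equation}
Note also that $z_l$ does not decrease in a short step.

If no point is degenerate, all steps from $i$ to $k$ are short, so $D_k/b_k\ge z_i-O(\eps)$. Then \eqref{z2} yields $z\ge1/(\beta-1)-O(\eps)$, and \eqref{z1} gives the second assertion.

In general we claim that
\begin{equation}\label{z3}
\frac{D_k}{b_k}\ge\frac{D_i}{a_i+b_i}-O(\eps)=\frac{z_i}{1-z_i}\cdot\frac{E_i}{a_i+b_i}-O(\eps).
\end{equation}
This is clear if $k=i$. Otherwise the step from $i$ is tangent or short, so $a_{i+1}\le a_i+b_i+O(\eps b_i)$ and $z_{i+1}\ge D_i/(a_i+b_i)-O(\eps)$. The following steps up to $k$ are short, and $\xs_k$ is non-degenerate. Hence $D_k/b_k\ge z_{i+1}-O(\eps)$, which proves the claim.

From \eqref{z2} and \eqref{z3} we obtain $\beta z\ge1+sz/(1-z)-O(\eps)$. In particular $z\gg1$, and with \eqref{z1} this gives
$$s\le(1-z)\min\Big(\frac12,\ \beta-\frac1z\Big)+O(\eps).$$
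The two terms in the minimum agree at $z^*=2/(2\beta-1)$. The function $(1-z)(\beta-1/z)$ increases up to $z=\beta^{-1/2}$, and $z^*\le\beta^{-1/2}$ because $\beta\ge2$. Therefore $s\le(1-z^*)/2+O(\eps)$, as required.
\end{proof}

\begin{Prop}\label{upper}
We have $\dim\{\xi\,;\ \beta_0(\xi)<2\}=0$ and, for $\beta\ge2$,
$$\dim\{\xi\,;\ \beta_0(\xi)\le\beta\}\le\frac{2\beta-3}{4\beta-2},\qquad
\dim\{\xi\in C_\cA\,;\ \beta_0(\xi)\le\beta\}\le d\,\frac{\beta-2}{2\beta-2}.$$
\end{Prop}

\begin{proof}
Let $\sigma=(2\beta-3)/(4\beta-2)$. Consider the numbers $\xi\in[-K,K]$ having a chain with a given first point. By Lemma \ref{opt}, each of them has infinitely many indices $n$ with $E_n\le(\sigma+O(\eps))t$, where $t=a_n+b_n$.

Fix $t$. The $b_i$ grow at least geometrically, so $n\ll\log t$ and $b_1+\dots+b_n\ll t$. There are $\exp(O(\log^2t))$ choices for $n$, the pairs $(a_i,b_i)_{i\le n}$ and the types of the steps. By Proposition \ref{step}$(ii)$, each choice leaves at most $\exp(E_n+O(\eps t))$ points $\xs_n$. Moreover $|\xi-x_{n,1}/x_{n,0}|\le e^{-t}$.

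So for each $t$ we have $\exp((\sigma+O(\eps))t+O(\log^2t))$ intervals of length $2e^{-t}$, and each $\xi$ under consideration lies in one of them for infinitely many $t$. These $\xi$ therefore form a set of dimension at most $\sigma+O(\eps)$.

There are countably many first points, so the set of $\xi\in[-K,K]$ with $\beta_0(\xi)<\beta/(1+\eta)$ has dimension at most $\sigma+O(\eps)$. Let $\eps\to0$, then $\eta\to0$ and $K\to\infty$. We get $\dim\{\beta_0<\beta\}\le\sigma$, and the bound for $\{\beta_0\le\beta\}$ follows since $\sigma$ is continuous in $\beta$.

The other two statements are proved in the same way from the second assertion of Lemma \ref{opt}. We take $\beta=2$ for the set $\{\beta_0<2\}$, and use Proposition \ref{step}$(iii)$ for $C_\cA$.
\end{proof}

\section{The Palindromic Prefix Method Beyond 2}\label{sec4}

We now construct random words with prescribed palindromic prefixes. These prefixes give an upper bound for $\beta_0$. To exclude unexpected approximants we use Proposition \ref{upper} and the mass distribution principle: a probability measure $\mu$ such that
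\begin{equation}\label{mass}
\mu(J)\le|J|^{s-o(1)}\quad\mbox{for all intervals $J$, as }|J|\to0,
\end{equation}
gives no mass to sets of dimension less than $s$.

\subsection{Proof of Theorem \ref{th2}}\label{sec41}

Let $\beta\ge2$, $s=(2\beta-3)/(4\beta-2)$ and $Q_i=\exp((2\beta)^i)$. For $R\ge1$, let $\mathcal W(R)$ be the set of words $v$ with last letter at least $2$ and $R<q(v)\le2R$. They correspond to the reduced fractions of $(0,1)$ with denominator in $(R,2R]$, so there are $\asymp R^2$ of them. None is a prefix of another, because a letter at least $2$ multiplies the continuant by at least $2$.

Choose independently and uniformly a word $v_i\in\mathcal W(Q_i^{\beta/2-1})$ and an integer $N_i\in[Q_i^\beta,2Q_i^\beta]$. Starting from the one-letter word $\pi_1=1$, define the palindromes
$$\pi_{i+1}=\pi_i\,v_i\,N_i\,\widetilde{v_i}\,\pi_i.$$
Let $w$ be their limit and $\mu$ the law of $\xi_w$. The error $e_i=\log(q(\pi_i)/Q_i)$ satisfies $e_{i+1}=2e_i+O(1)$. Hence $q(\pi_i)=Q_i^{1+o(1)}$, uniformly in all choices.

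If $p/q$ is the convergent given by $\pi_iv_i$, then $q^2=Q_i^{\beta+o(1)}$ and $L(q^2,pq,p^2)\asymp1/N_i$. So $\Phi(\pi_i)$, $(q^2,pq,p^2)$ and $\Phi(\pi_{i+1})$ all satisfy $L(\xs)=X^{-1+o(1)}$, with norms $Q_i^{1+o(1)}$, $Q_i^{\beta+o(1)}$ and $Q_i^{2\beta+o(1)}$. Since $\beta\ge2$, Equation \eqref{crit} gives $\beta_0(\xi_w)\le\beta$.

There are $Q_i^{(2\beta-2)/(2\beta-1)+o(1)}$ equally likely words $\pi_i$. So the cylinders $[\pi_iv_i]$ have length $Q_i^{-\beta+o(1)}$ and mass $Q_i^{-2\beta s+o(1)}$. The cylinders $[\pi_iv_iN_i]$ have length $Q_i^{-3\beta+o(1)}$ and mass $Q_i^{-2\beta s-\beta+o(1)}$. Within each family the interiors are disjoint.

Let $|J|=Q_i^{-t}$ with $2\le t\le4\beta$; every small interval is of this form. Counting the cylinders that meet $J$ gives $\mu(J)\le Q_i^{-\max(f_1(t),f_2(t))+o(1)}$, where
$$f_1(t)=2\beta s-\max(0,\beta-t),\qquad f_2(t)=2\beta s+\beta-\max(0,3\beta-t).$$
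Both functions are concave. We have $f_1(t)\ge st$ at $t=2$ and $t=2\beta$, and $f_2(t)\ge st$ at $t=2\beta$ and $t=4\beta$. This proves \eqref{mass}.

By Proposition \ref{upper}, the set $\{\beta_0<\beta\}$ is a countable union of sets of dimension less than $s$, including when $\beta=2$. Therefore $\beta_0(\xi)=\beta$ for $\mu$-almost all $\xi$, and this level set has dimension at least $s$. Proposition \ref{upper} gives the remaining assertions. \qed

\subsection{Proof of Theorem \ref{th3}}

By the theorems of Birkhoff and Egorov, there is $\chi>0$ such that $\log q(w_1\dots w_n)\sim\chi n$ uniformly on a set of $\nu$-measure at least $1/2$. Let $\cV'(R)$ consist of the words of $\cV(R)$ whose cylinder meets this set. It has $\asymp R^{2d}$ elements, all of length $(1+o(1))\chi^{-1}\log R$.

Let $\beta>2$, $s=d(\beta-2)/(2\beta-2)$ and $Q_i=\exp(\beta^i)$. Take $\pi_1\in\cA$, choose $v_i\in\cV'(Q_i^{\beta/2-1})$ independently and uniformly, and put $\pi_{i+1}=\pi_iv_i\widetilde{v_i}\pi_i$. Define $w$ and $\mu$ as in \S\ref{sec41}. Since $\beta>2$, we have $q(\pi_i)=Q_i^{1+o(1)}$ and $|\pi_i|\sim\chi^{-1}\beta^i$. Hence $\delta(w)\le\beta$, and $\beta_0(\xi_w)\le\beta$ if $\xi_w$ is not quadratic.

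Each cylinder $[\pi_i]$ has mass $Q_i^{-2s+o(1)}$. Let $|J|=Q_i^{-t}$ with $2\le t\le2\beta$, and put $t'=\min(t,\beta)$. Then $J$ meets at most $Q_i^{o(1)}$ cylinders $[\pi_iv]$ with $v\in\cV(Q_i^{t'/2-1})$. By \S\ref{sec22},
$$\mu(J)\le Q_i^{-2s-d(t'-2)+o(1)}.$$
The concave function $2s+d(t'-2)$ of $t$ equals $st$ at $t=2$ and $t=2\beta$, so \eqref{mass} holds. As in \S\ref{sec41}, Proposition \ref{upper} shows that $\beta_0(\xi_w)=\beta$ almost surely, and the dimension formula follows.

Finally, suppose $\delta(w)<\beta$. Then for some $c>0$ and all large $i$, there is a palindromic prefix of length between $(1+c)|\pi_i|$ and $(1-c)|\pi_{i+1}|$. Continuants grow exponentially with the length, so its continuant lies between $Q_i^{1+c'}$ and $Q_{i+1}^{1-c'}$ for some fixed $c'>0$. By \eqref{crit} this forces $\beta_0(\xi_w)<\beta$. Hence $\delta(w)=\beta$ almost surely. \qed

\subsection{Proof of Theorem \ref{th1}}

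We always have $\beta_0(\xi)>1$ and $\delta(w)\ge1$, and the two sets agree in $(1,2)$ by \cite[Theorem 1.1]{F}. By Theorem \ref{th2}, $\beta_0$ takes every real value $\beta\ge2$, and it is infinite outside a set of dimension $1/2$. The quantity $\delta$ takes every real value greater than $2$ by Theorem \ref{th3} (this was already shown in \cite{Fc}). It equals $2$ for suitable Sturmian words, and $+\infty$ for $1222\ldots$ \qed

\section{Comparison with the Classical Exponent}\label{sec5}

We recall Fischler's structure theorem in \S\ref{sec51}, and prove Theorem \ref{th4}$(b)$ in \S\ref{sec52}. Part $(a)$ needs a combinatorial study (\S\ref{sec53}) and a gcd estimate (\S\ref{sec54}).

\subsection{The Structure Theorem and Its Consequences}\label{sec51}

Let $\psi$ be an integer-valued function such that $i-\psi(i)$ is positive and bounded. We say that $i$ is a \emph{turning index} if $\psi(i)\le i-2$. Let $\mathcal F$ be the set of those $\psi$ with infinitely many turning indices, and such that $\psi(h)<g$ and $\psi(h)\ne\psi(g)$ for all large consecutive turning indices $g<h$. We use the following results of \cite{F}.
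\begin{itemize}
\item[(F1)] (Theorem 4.1 and Lemma 4.8.) If $\beta_0(\xi)<2$, there are $\psi\in\mathcal F$ and primitive non-degenerate points $\us_i$ with $L(\us_i)=U_i^{-1+o(1)}$, such that $n_i=\log U_i$ satisfies
$$1<\liminf n_{i+1}/n_i\le\limsup n_{i+1}/n_i=\beta_0(\xi).$$
For large $i$, the matrix $\us_{i+1}$ is proportional to $\us_i\us_{\psi(i)}^{-1}\us_i$, and $\us_{i-1},\us_i,\us_{i+1}$ are linearly independent if and only if $i$ is a turning index.
\item[(F2)] (Theorem 2.2, Theorem 5.4 and its proof.) For each $\psi\in\mathcal F$ there is a word $w$, on a finite set of positive integers, whose palindromic prefixes satisfy $\pi_{i+1}=\pi_i\pi_{\psi(i)}^{-1}\pi_i$ for large $i$. We have $\beta_0(\xi_w)=\delta(w)<2$, and (F1) holds for $\xi_w$ with this $\psi$ and $\us_i=\Phi(\pi_i)$.
\end{itemize}

In the setting of (F1), put $M_i=\us_i/\sqrt{\det\us_i}\in\mathrm{SL}_2(\mathbb C)$. We choose the square roots inductively so that $M_{i+1}=M_iM_{\psi(i)}^{-1}M_i$ for large $i$. From the identity $u_0(u_2-2u_1\xi+u_0\xi^2)=\det\us+(u_0\xi-u_1)^2$ we get, for $i<j$,
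$$u_{i,2}u_{j,0}-2u_{i,1}u_{j,1}+u_{i,0}u_{j,2}=\frac{u_{j,0}}{u_{i,0}}(\det\us_i+o(1))+o(1).$$
Since $|\det\us_i|=U_i^{o(1)}$, it follows that for bounded $j-i$,
\begin{equation}\label{trace}
\log|\tr(M_i^{-1}M_j)|=n_j-n_i+o(n_i).
\end{equation}
Applying this to $M_i^{-1}M_{i+1}=M_{\psi(i)}^{-1}M_i$, and \eqref{classical} to $\det(\us_{i-1},\us_i,\us_{i+1})$, we obtain
\begin{align}
n_{i+1}&=2n_i-n_{\psi(i)}+o(n_i),\label{rec}\\
n_{i+1}&\ge n_i+n_{i-1}-o(n_i)\quad\mbox{if $i$ is a turning index.}\label{turn}
\end{align}

Let $\Gamma_i$ be the gcd of the coordinates of $\us_i\wedge\us_{i+1}$.

\begin{Lem}\label{content}
If $\Gamma_i=U_i^{o(1)}$ and $n_{i+1}/n_i\to\theta$ along some infinite set of indices, then $\beta_1(\xi)\ge\theta$.
\end{Lem}

\begin{proof}
Otherwise, for some $c>0$ and all large $i$ in this set, there is $\xs\neq0$ with $X\le U_{i+1}^{1-c}$ and $L(\xs)\le U_i^{-1-c}$. It is not a multiple of the primitive point $\us_i$. As $\theta<2$, Equation \eqref{classical} gives $\det(\xs,\us_i,\us_{i+1})=0$. So $\xs\wedge\us_i$ is a non-zero integer vector proportional to $\us_i\wedge\us_{i+1}$, and
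$$\Gamma_i\|\xs\wedge\us_i\|\ge\|\us_i\wedge\us_{i+1}\|\ge|u_{i+1,0}|L(\us_i)-|u_{i,0}|L(\us_{i+1})=U_{i+1}U_i^{-1+o(1)}.$$
This contradicts $\|\xs\wedge\us_i\|\ll XL(\us_i)+U_iL(\xs)$.
\end{proof}

\subsection{Proof of Theorem \ref{th4}$(b)$}\label{sec52}

Let $\psi(1)=0$ and $\psi(i)=i-2$ for $i\ge2$, except that for each square $p\ge25$ we put
$$\big(\psi(p+2),\dots,\psi(p+7)\big)=(p+1,\ p+2,\ p,\ p+3,\ p+2,\ p+4).$$
Then $\psi\in\mathcal F$. Let $w$ and $\us_i\in\mathrm{GL}_2(\Z)$ be given by (F2).

Consider the long block of indices ending at $p+1$ on which $\psi(i)=i-2$. There $n_{i+1}-n_i-n_{i-1}$ changes by $o(n_i)$ at each step, by \eqref{rec}. Since $n_i$ grows geometrically, we get $n_{i+1}/n_i=1+n_{i-1}/n_i+o(1)$ on the second half of the block. So the ratios tend to $\gamma$ at its end. By \eqref{rec}, the limits of $n_{p+l}/n_p$ for $l=0,\dots,8$ are
$$1,\quad\gamma,\quad\gamma+1,\quad\gamma+2,\quad\gamma+3,\quad2\gamma+5,\quad3\gamma+8,\quad5(\gamma+3),\quad9(\gamma+3).$$
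The largest ratio of consecutive terms is the last one, $9/5$. The second largest is the previous one, $\theta=(5\gamma+15)/(3\gamma+8)$. When $\psi(i)=i-2$ we have $n_{i+1}/n_i=2-n_{i-2}/n_i+o(1)\le7/4+o(1)$. Hence $\beta_0(\xi_w)=\delta(w)=9/5$.

For brevity, write $\us_{(l)}=\us_{p+l}$. Let $\tau=\tr(\us_{(3)}^{-1}\us_{(5)})\in\Z$; by \eqref{trace}, $\log|\tau|\sim n_{p+4}$. The Cayley--Hamilton theorem gives $\us_{(6)}=\tau\us_{(5)}\pm\us_{(3)}$. Therefore, modulo $\tau$,
$$\us_{(7)}=\us_{(6)}\us_{(2)}^{-1}\us_{(6)}\equiv\us_{(3)}\us_{(2)}^{-1}\us_{(3)}=\us_{(4)},
\qquad\us_{(8)}=\us_{(7)}\us_{(4)}^{-1}\us_{(7)}\equiv\us_{(7)}.$$
So $\zs=(\us_{(8)}-\us_{(7)})/\tau$ is an integer point, with $\log Z\sim8n_{p+4}$ and $-\log L(\zs)\sim6n_{p+4}$. Inserting it between $\us_{(7)}$ and $\us_{(8)}$ replaces the ratio $9/5$ in \eqref{crit} with $8/5$ and $9/6$. Thus $\beta_1(\xi_w)\le\theta$.

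For the converse, Cayley--Hamilton shows that $\Z\us_i+\Z\us_{i+1}=\Z\us_i+\Z\us_{\psi(i)}$. So the triples of points $\us_{(l)}$ with indices $(5,6,7)$, $(5,6,2)$, $(5,3,2)$, $(5,4,3)$, $(0,4,3)$ and $(0,1,2)$ all generate the same lattice. So do the first three points of the preceding long block. This lattice has rank $3$ by (F1), and therefore index $U_p^{o(1)}$ in $\Z^3$. Since $\Gamma_{p+6}$ divides this index, Lemma \ref{content} gives $\beta_1(\xi_w)\ge\theta$. \qed

\subsection{The Recurrence Relation Below $9/5$}\label{sec53}

From now on we assume $\beta_0(\xi)<9/5$. If $f<g<h$ are consecutive turning indices, we say that $h$ is \emph{exceptional} when $\psi(h)<f$.

\begin{Lem}\label{comb}
We have $\liminf n_{i+1}/n_i\ge5/4$. If $e<f<g<h$ are large consecutive turning indices, then $h-g\le3$. If moreover $h$ is exceptional, then $h=f+2$, $\psi(h)\ge e$, and $g$ is not exceptional.
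\end{Lem}

\begin{proof}
If an assertion fails infinitely often, pass to a subsequence along which $\psi(i)-i$ and $n_i/n_h$ converge for each fixed value of $i-h$. We may thus argue as if \eqref{rec} and \eqref{turn} had no error terms. The hypothesis then reads $n_i<5n_{\psi(i)}$.

For $g\le i<h$ we have
$$n_{i+1}-n_i=n_{g+1}-n_g\ge n_{g-1}\ge n_{\psi(h)}>n_h/5.$$
This gives $n_{i+1}>\frac54n_i$. Since also $n_g>n_h/5$, it gives $h-g\le3$.

Let $h$ be exceptional, and normalize $n_{f-1}=1$. Then $n_h<5$, $n_f>5/4$ and $n_{f+1}>9/4$. If $g\ge f+2$, then $n_g>13/4$ and $n_h\ge n_g+n_{g-1}>5$, which is impossible. So $g=f+1$ and $n_h\ge n_g+n_f>7/2$. In particular
\begin{equation}\label{127}
n_{h+1}>\tfrac{12}7\,n_h\quad\mbox{for every exceptional }h.
\end{equation}
If $h\ge g+2$, then $n_h\ge3n_g-2n_{\psi(g)}$, so $5n_{\psi(h)}+2n_{\psi(g)}>27/4$. But $\psi(g)$ and $\psi(h)$ are distinct and less than $f$, so the left side is at most $5+8/5<27/4$. Hence $h=f+2$. Moreover $n_h\ge2n_f+n_{f-1}>(\frac92+\frac54)n_{e-1}$, so $\psi(h)\ge e$.

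Suppose finally that $g$ and $h$ are both exceptional. Then $e,f,g,h$ are consecutive integers, $\psi(h)=e$, and $\psi(f),\psi(g)$ are distinct and less than $e$. If $e-1$ were not a turning index, we would have $2n_{e-1}-n_{e-2}=n_e$ and
$$n_h=4n_f-2n_{\psi(f)}-n_{\psi(g)}\ge4(n_e+n_{e-1})-2n_{e-1}-n_{e-2}=5n_e,$$
a contradiction. So $e-1$ is a turning index. The previous paragraph, applied to $g$, gives $\psi(g)=e-1$. Hence $\psi(f)<e-1$, and $f$ is exceptional. The same argument applied to $f$ and $g$ shows that $e$ is exceptional. Now \eqref{127} gives $n_h>(12/7)^3n_e>5n_e$, again a contradiction.
\end{proof}

Put $G_i=M_i^{-1}M_{i+1}$, so that $G_i=G_{\psi(i)}\cdots G_{i-1}$. We call a turning index \emph{principal} if the next turning index is not exceptional. By Lemma \ref{comb}, for each large turning index $i$, either $i$ or $i+1$ is principal.

To a principal index $m$ we attach the pair $(A,B)=(G_{m-1},G_m)$. The pair attached to the next principal index is obtained by one of the following \emph{moves}:
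\begin{align}
(A,B)&\mapsto(B,\ A^jB^l),&&1\le j,l\le3,\label{m1}\\
(A,B)&\mapsto(A^aB,\ A^bBA^aB),&&1\le a,b\le3,\quad a\ne b.\label{m2}
\end{align}
Indeed, in the notation of the lemma, the first one leads from $g$ to a non-exceptional $h$, with $j=g-\psi(h)\le g-f$ and $l=h-g$. The second one leads from $f$ to an exceptional $h$, with $a=f-\psi(g)$ and $b=f-\psi(h)$, both at most $f-e$. For \eqref{m2} we put $j=|a-b|$ and $l=1$. In both cases we call $j$ the \emph{degree} of the move. It is at most the parameter $l$ of the preceding move.

We shall use classical facts on the traces $(r,s,t)=(\tr A,\tr B,\tr AB)$ of a pair in $\mathrm{SL}_2$ over an algebraically closed field of characteristic zero (see \cite{G}). Every triple occurs. The trace of any word in $A$ and $B$ is an integer polynomial in $r,s,t$. The triple determines the pair up to conjugation if
$$\kappa=r^2+s^2+t^2-rst-4=-\det(AB-BA)$$
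is not zero. Automorphisms of the free group induce polynomial automorphisms that preserve $\kappa$ and have Jacobian $\pm1$.

We have $A^j=H_j(r)A-H_{j-1}(r)I$, where $H_0=0$, $H_1=1$, $H_2=r$ and $H_3=r^2-1$. Each move of degree $j$ consists of an automorphism fixing $A$, then $(A,B)\mapsto(A^j,B)$, then another automorphism; for \eqref{m2}, note that $A^bBA^aB=A^{b-a}(A^aB)^2$. So it induces a polynomial map $\varphi$ on triples, with
\begin{equation}\label{jac}
\kappa\circ\varphi=H_j(r)^2\kappa,\qquad\operatorname{Jac}\varphi=\pm jH_j(r)^2.
\end{equation}
Each fiber of $\varphi$ has at most $j$ points with $H_j(r)\neq0$.

\subsection{Proof of Theorem \ref{th4}$(a)$}\label{sec54}

At a non-turning index we have $n_{i+1}/n_i\le3/2+o(1)$, and $3/2<\gamma$. So $\beta_0(\xi)$ is the upper limit of $n_{i+1}/n_i$ along turning indices. By Lemma \ref{content}, it suffices to prove the following.

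\begin{Prop}
If $\beta_0(\xi)<9/5$, then $\Gamma_{m-1}$ and $\Gamma_m$ are $U_m^{o(1)}$ as $m$ runs through the principal indices.
\end{Prop}

We argue by contradiction, in five steps. Assume that $\log\Gamma\ge cn_m$ for some $c>0$ and infinitely many principal $m$, where $\Gamma$ stands either always for $\Gamma_{m-1}$ or always for $\Gamma_m$. Put $\rho=r^2-4$ in the first case and $\rho=s^2-4$ in the second.

\begin{Step}Going back $k$ moves.\end{Step}

Let $m=m_0>m_1>\cdots$ be the principal indices up to $m$, and $P_k$ the triple of traces attached to $m_k$. By diagonal extraction, we may assume the following for each fixed $k$, as $m\to\infty$.
\begin{itemize}
\item The move from $m_k$ to $m_{k-1}$ is eventually independent of $m$. We denote its parameters by $j_k,l_k$ and its polynomial map by $\varphi_k$.
\item The following limits exist:
$$\lambda_k=\lim\frac{n_{m_k}-n_{m_k-1}}{n_m},\qquad\mu_k=\lim\frac{n_{m_k+1}-n_{m_k}}{n_m},\qquad N_k=\lim\frac{n_m}{n_{m_k}}.$$
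\item Each $F\in\Q[r,s,t]$ vanishes at $P_k$ for all large $m$, or for no large $m$. Those of the first kind form a prime ideal $I_k$.
\end{itemize}
Put $\Psi_k=\varphi_1\circ\dots\circ\varphi_k$ and $T_k=j_1\cdots j_k$, so that $P_0=\Psi_k(P_k)$. In what follows, constants implied by $\ll$ do not depend on $k$.

By Lemma \ref{comb}, $\lambda_k$ and $\mu_k$ lie between $1/(5N_k)$ and $1/N_k$. By \eqref{rec}, $\lambda_{k-1}$ and $\mu_{k-1}$ are the weights of the two words of the move, when $A$ has weight $\lambda_k$ and $B$ has weight $\mu_k$. This linear map has determinant $\pm j_k$. We have $\mu_{k-1}\ge l_k\mu_k+\lambda_k\ge\frac{16}{15}l_k\mu_k$ and $j_{k-1}\le l_k$, hence
\begin{equation}\label{TN}
T_k\ll(15/16)^kN_k.
\end{equation}

Let $\Delta$ be the product of the $|\det\us_i|$ for $m_k-1\le i\le m+1$. For fixed $k$ we have $\Delta=U_m^{o(1)}$. The coordinates of $\Delta P_k$ are algebraic integers with rational squares. Computing a Gram determinant gives
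$$\kappa(P_0)=-\det(M_{m-1},M_m,M_{m+1})^2\in\Q^*.$$
For $\us=\us_i$ and $\us'=\us_{i+1}$ we also have
$$\det\us\,\det\us'\,\big((\tr G_i)^2-4\big)=(u_0u_2'-u_2u_0')^2-4(u_0u_1'-u_1u_0')(u_1u_2'-u_2u_1').$$
Therefore
\begin{equation}\label{div}
\Delta\kappa(P_0)\mbox{ and }\Delta\rho(P_0)\mbox{ are integer multiples of }\Gamma.
\end{equation}
If only finitely many moves in the whole sequence had degree at least $2$, then $\kappa(P_0)$ would be eventually constant by \eqref{jac}, and \eqref{div} would give $\Gamma=U_m^{o(1)}$. So there are infinitely many such moves. By \eqref{jac} and \eqref{trace}, it follows that $|\kappa(P_k)|\to\infty$ with $m$, for each $k$.

\begin{Step}\label{st2}For large $k$, each non-zero element of $I_k$ has degree $\gg N_k$.\end{Step}

Let $K_k$ be the fraction field of $\Q[r,s,t]/I_k$. Through $\varphi_k$ it is an extension of $K_{k-1}$ generated by $r$, of degree at most $j_k$. We call \emph{rate} of $F\in K_k^*$ the limit of $n_m^{-1}\log|F(P_k)|$, when it exists. By \eqref{trace}, $r$ and $s$ have rates $\lambda_k$ and $\mu_k$.

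The ratio $\lambda_0/\mu_0$ is irrational. Otherwise $\Z\lambda_0+\Z\mu_0$ would be discrete, whereas it contains the positive numbers $T_k\lambda_k$, which tend to $0$ by \eqref{TN}. So $\lambda_k/\mu_k$ is irrational for all $k$, and distinct monomials in $r,s$ have distinct rates. Thus $r$ and $s$ are algebraically independent in $K_k$. All $K_k$ have the same transcendence degree. If it is $3$, then $I_k=0$ and there is nothing to prove. So we assume that it is $2$, and write $I_k=(F_k)$ with $F_k$ irreducible.

Let $K'=\Q(r,s)\subset K_0$. The rates of its non-zero elements lie in $\Z\lambda_0+\Z\mu_0$, which has index $T_k$ in $\Z\lambda_k+\Z\mu_k$. Monomials of $K_k$ with rates in distinct cosets are linearly independent over $K'$, so $[K_k:K']\ge T_k$. As $[K_0:K']$ is finite and $j_k\le3$, we must have $[K_k:K_{k-1}]=j_k$ for all large $k$. For such $k$, all preimages with $H_{j_k}(r)\ne0$ of a generic point of $F_{k-1}=0$ lie on $F_k=0$. Since $\varphi_k$ is \'etale where $H_{j_k}(r)\neq0$, this means that
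\begin{equation}\label{factor}
F_{k-1}\circ\varphi_k=F_k\cdot R_k(r)
\end{equation}
for some polynomial $R_k$ in one variable.

Diagonal pairs parametrize the irreducible surface $\kappa=0$ by $(x+x^{-1},\,y+y^{-1},\,xy+x^{-1}y^{-1})$. Let $\overline F_k(x,y)$ be the Laurent polynomial obtained by restricting $F_k$. It is not zero, because $\kappa(P_k)\ne0$.

It is not constant either. Otherwise $\kappa(P_k)F(P_k)=1$ for some fixed $F\in\Q[r,s,t]$. Then $F(P_k)$ is a rational number with denominator $U_m^{o(1)}$, so $|\kappa(P_k)|\le U_m^{o(1)}$. As $|\kappa(P_k)|\to\infty$, every non-zero polynomial in $\kappa$ has rate $0$. This makes $r,s,\kappa$ algebraically independent in $K_k$, contrary to our assumption.

Identify the exponent of $x^ay^b$ in $\overline F_k$ with the element $a\lambda_k+b\mu_k$ of the rational plane $\Lambda=\Q\lambda_0+\Q\mu_0$. Let $\cN_k\subset\Lambda\otimes_\Q\R$ be the Newton polygon of $\overline F_k$. By \eqref{factor}, $\cN_{k-1}$ is the sum of $\cN_k$ and a segment parallel to $\lambda_k$, which is $\{0\}$ exactly when $R_k$ is constant.

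The directions of the $\lambda_k$ are pairwise distinct, since for $k'>k$ the coefficient of $\mu_{k'}$ in $\lambda_k$ is positive. A polygon has finitely many edges, so only finitely many of these segments are non-trivial. Hence $\cN_k$ is independent of $k$ for large $k$, and it has a vertex $v\ne0$. For each large $k$ we can write $v=a\lambda_k+b\mu_k$ with $|a|,|b|\le\deg F_k$. This gives $\deg F_k\ge|v|N_k/2$.

\begin{Step}\label{st3}The polynomials $\kappa\circ\Psi_k$ and $\rho\circ\Psi_k$ are coprime.\end{Step}

Let $\mathcal Z$ be an irreducible complex surface on which $\kappa\circ\Psi_k$ vanishes. For $0\le i\le k$ put $\kappa_i=\kappa\circ\varphi_{i+1}\circ\dots\circ\varphi_k$, and let $i$ be the largest index such that $\kappa_i$ vanishes on $\mathcal Z$.

If $i=k$, then $\mathcal Z$ is the surface $\kappa=0$, which contains the traces of all pairs $(C,C)$. Suppose $i<k$. By \eqref{jac}, the Jacobian of $\varphi_{i+2}\circ\dots\circ\varphi_k$ divides $\kappa_{i+1}$, so it does not vanish identically on $\mathcal Z$. This map therefore sends $\mathcal Z$ onto a dense subset of a plane on which $H_{j_{i+1}}(r)=0$. There $A^{j_{i+1}}=\pm I$. So the next move yields a pair $(C,\pm C^e)$ with $e\ge1$, where $C=B$ or $C=A^aB$ has non-constant trace on the plane.

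In both cases the remaining moves produce positive powers of $C$, up to sign. Their traces are not constant, so $\rho\circ\Psi_k$ does not vanish identically on $\mathcal Z$.

\begin{Step}\label{st4}The ideal $(\kappa\circ\Psi_k,\,\rho\circ\Psi_k)$ of $\Q[r,s,t]$ contains a non-zero polynomial of degree $\ll\sqrt{T_kN_k}$.\end{Step}

Let $\omega$ be an indeterminate and $\Omega$ an algebraic closure of $\Q(\omega)$. Over $\Omega$, the surfaces $\kappa=\omega$ and $\rho=0$ meet transversally along four lines, each parametrized by $t$; indeed $\kappa=(s\mp t)^2$ when $r=\pm2$, and symmetrically. The map $\Psi_k$ is \'etale above $\kappa\ne0$. So the ideal $(\kappa\circ\Psi_k-\omega,\,\rho\circ\Psi_k)$ is radical and defines a curve $\mathcal C$. We first show that $\deg\mathcal C\ll T_kN_k$.

Let $\hgt$ be the absolute logarithmic height on the algebraic closure of the function field $\Omega(t)$. For $A\in\mathrm{SL}_2$ put $\hgt(A)=\sum_v\log\|A\|_v$, the sum being over normalized places. Then
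\begin{gather*}
\hgt(AB)\le\hgt(A)+\hgt(B),\qquad\hgt(A^{-1})=\hgt(A),\\
\hgt(\tr A)\le\hgt(A)\le\hgt(A^j)\quad\mbox{if }H_j(r)\ne0.
\end{gather*}
The last inequality follows from $H_j(r)A=A^j+H_{j-1}(r)I$ and the product formula, since $|H_{j-1}(r)|_v\le\max(1,|r|_v)^j\le\|A^j\|_v$.

Consider a move $(A,B)\mapsto(A',B')$ with $H_j(r)\ne0$, which changes the weights $(\lambda,\mu)$ into $(\lambda',\mu')$. We claim that
\begin{equation}\label{mono}
\mu\hgt(A)+\lambda\hgt(B)\le\mu'\hgt(A')+\lambda'\hgt(B').
\end{equation}
For \eqref{m1} we have $(\lambda',\mu')=(\mu,\,j\lambda+l\mu)$. The claim follows from $B=A'$ and $\hgt(A)\le\hgt(B')+l\hgt(A')$.

For \eqref{m2} we have $(\lambda',\mu')=(a\lambda+\mu,\,(a+b)\lambda+2\mu)$ and $\hgt(A)\le\hgt(B')+2\hgt(A')$. If $a<b$ we use $B=A^{-a}A'$, and the left side of \eqref{mono} is at most
$$((2a+1)\lambda+2\mu)\hgt(A')+(a\lambda+\mu)\hgt(B').$$
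If $b<a$ we use $B=A^{-b}B'A'^{-1}$, and it is at most
$$((2b+1)\lambda+2\mu)\hgt(A')+((b+1)\lambda+\mu)\hgt(B').$$
This proves \eqref{mono}.

Now take a component of $\mathcal C$, covering one of the four lines with degree $e$. Its generic point is the triple of traces of a pair $(A_k,B_k)$ over $\overline{\Omega(t)}$. After the $k$ moves we reach a pair with $\kappa\ne0$. Conjugating, we may assume that this pair is
$$\begin{bmatrix}r&-1\\1&0\end{bmatrix},\qquad\begin{bmatrix}0&\zeta\\-\zeta^{-1}&s\end{bmatrix},\qquad\mbox{with }\zeta+\zeta^{-1}=t,$$
where $(r,s,t)$ is the generic point of the line. These matrices have bounded height, so \eqref{mono} gives $\hgt(A_k)+\hgt(B_k)\ll N_k$. Hence the three coordinates have degree $\ll eN_k$ as functions on the component, and the component has degree $\ll eN_k$. The numbers $e$ add up to at most $4T_k$, so $\deg\mathcal C\ll T_kN_k$.

Vanishing on $\mathcal C$ imposes at most $(D+1)\deg\mathcal C$ linear conditions on the $\binom{D+3}3$ coefficients of a polynomial of degree $D$. So the ideal of $\mathcal C$ contains a non-zero polynomial of degree $D\ll\sqrt{T_kN_k}$, which can be taken over $\Q(\omega)$. Clearing denominators, we get a non-zero $F\in\Q[\omega,r,s,t]$, of degree at most $D$ in $(r,s,t)$, such that $\rho\circ\Psi_k$ divides $F(\kappa\circ\Psi_k,r,s,t)$. By Step \ref{st3}, this remains true when $F$ is divided by the largest power of $\omega$ dividing it. Then $F(0,r,s,t)$ is the required polynomial.

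\begin{Step}Conclusion.\end{Step}

Fix a large $k$, and let $F$ be the polynomial of Step \ref{st4}. Multiplying it by an integer, we may assume that it is a combination of $\kappa\circ\Psi_k$ and $\rho\circ\Psi_k$ with coefficients in $\Z[r,s,t]$. By \eqref{TN} and Step \ref{st2}, $F(P_k)\ne0$ for large $m$.

By \eqref{div}, there is an integer $e$, independent of $m$, such that $\Delta^eF(P_k)/\Gamma$ is a non-zero algebraic integer. One of its conjugates has modulus at least $1$. By \eqref{trace}, all conjugates of the coordinates of $P_k$ have modulus at most $\exp(2n_{m_k})$. Taking logarithms, dividing by $n_m$ and letting $m\to\infty$, we obtain
$$c\le\frac{2\deg F}{N_k}\ll\sqrt{T_k/N_k}.$$
For large $k$ this contradicts \eqref{TN}. The proposition, and Theorem \ref{th4}, are proved. \qed

\section{Open Questions}\label{sec6}

When $9/5\le\beta_0(\xi)<2$, is $\beta_1(\xi)$ determined by the function $\psi$? In \S\ref{sec52} the large value of $\Gamma_{p+7}$ comes from a polynomial identity, and one may expect that this is the only possible cause. The Tribonacci word is a natural test case. It involves three matrices instead of two, and our argument does not cover it.

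\smallskip

Our counting estimates lose a factor $X^{O(\eps)}$ at each step, which is harmless only in the limit $\eps\to0$. What is the Hausdorff dimension of the set of $\xi$ with $\beta_\eps(\xi)=\beta$, for a fixed $\eps>0$?

\end{document}
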